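\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[$p$-Automorphisms with few fixed points]
{Bounds of optimal order for finite $p$-groups\\ admitting a $p$-automorphism with few fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-groups, automorphisms, fixed points, derived length, nilpotency class}

\begin{abstract}
Let a finite $p$-group $G$ have an automorphism of order $p^n$ with at most $p^m$ fixed points. We prove that $G$ has a subgroup of $(p,m,n)$-bounded index whose derived length is at most $2\log_2m+6$, and whose class is less than $6m$ if $n=1$. Both bounds are best possible up to a constant factor.
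\end{abstract}

\maketitle

\section{Introduction}

There are two basic questions about automorphisms of $p$-power order of a finite $p$-group. The first concerns existence. Berkovich conjectured that every finite non-abelian $p$-group has a non-inner automorphism of order $p$. Ruscitti, Legarreta and Yadav \cite{RLY} confirmed this in coclass $3$ for $p\ne3$, and a proof for all groups has now been given by K{\i}zmaz \cite{Kiz}.

The second question is what such an automorphism tells us about the group. It goes back to the beginnings of coclass theory: a uniform element of a group of maximal class has a centralizer of order $p^2$, and this underlies Blackburn's analysis \cite{Bl}. This paper deals with the general form of that question.

\vspace{.1in}

\noindent{\bf Problem.} A finite $p$-group has an automorphism of order $p^n$ with $p^m$ fixed points. Up to a subgroup of $(p,m,n)$-bounded index, how far from abelian can it be?

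\vspace{.1in}

Alperin \cite{Al} for $n=1$, and Shalev \cite{Sh} for all $n$, bounded the derived length of the whole group in terms of $p$, $m$ and $n$. Khukhro found a subgroup of bounded index whose class is $p$-bounded if $n=1$ \cite{Kh85}, and whose derived length is $p^n$-bounded in general \cite{Kh93}.

There are also bounds that depend on $m$ alone. For $m=1$, McKay \cite{McK} and Kiming \cite{Kim} obtained a subgroup of bounded index and class at most $2$. Medvedev \cite{Med} obtained $m$-bounded class when $n=1$; see also \cite[Chapter 14]{KhBook} and \cite{Luk}. Jaikin-Zapirain \cite{JZ} obtained $m$-bounded derived length for every $n$, which answered Problem 14.96 of the Kourovka Notebook \cite{Kou}. To our knowledge, the bounds available in these last two theorems are at least exponential in $m$. We determine the true order of growth in both.

\vspace{.1in}

\noindent{\bf Main Theorem.} {\it Let $G$ be a finite $p$-group with an automorphism $\varphi$ of order $p^n$ such that $|C_G(\varphi)|\le p^m$, where $m\ge1$. Then $G$ has a characteristic subgroup $H$ of $(p,m,n)$-bounded index with the following properties.
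\begin{enumerate}
\item[(i)] The derived length of $H$ is at most $2\log_2m+6$, and the class of $H'$ is less than $6m(m+1)$.
\item[(ii)] If $n=1$, then the class of $H$ is less than $6m$.
\end{enumerate}
The index can also be bounded in terms of $p$, $m$ and the rank of $G$, independently of $n$.}

\vspace{.1in}

The derived length in (i) cannot be lowered below $\lfloor\log_2(m+1)\rfloor$, nor the class in (ii) below $m-1$ (Theorem \ref{sharp}). So the optimal bounds are $\Theta(\log m)$ and $\Theta(m)$. We do not determine the leading constants, and our proof gives no explicit value for the index.

Taking $\varphi$ inner, we see that a finite $p$-group containing an element with centralizer of order $p^m$ has a subgroup of $(p,m)$-bounded index and derived length at most $2\log_2m+6$.

The proof does not use the results quoted above. It reduces the problem to a Lie algebra $I$ of operators on a torsion module over a valuation ring. If a long product of these operators is non-zero, we divide them by as large a scalar as possible. The divided operators turn out to act nilpotently over the residue field, so they can be divided further, which is a contradiction. Dividing a Lie product by powers of $p$ is an idea we take from Medvedev \cite{Med}. The submodules on which we divide are modelled on the norms of Rota and Strang \cite{RS}, and the trace computation in Theorem \ref{derived} adapts the usual proof of Lie's theorem.

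Section 2 collects facts on modules over valuation rings, Lie algebras and $p$-adic groups. Section 3 develops the division process. Section 4 contains the proof of the Main Theorem and the examples.

Our notation is standard. A quantity is $(a,b,\dots)$-bounded if it is bounded above by a function of $a,b,\dots$ only. We write $\gamma_j$ for the terms of the lower central series of a group or Lie algebra. If $I$ is a set of operators on $M$, then $I^jM$ is the span of all $x_1\cdots x_ju$ with $x_i\in I$ and $u\in M$, and $I^0M=M$. We say that $I$ \emph{acts nilpotently} if $I^jM=0$ for some $j$. Finally, $M[s]=\{u\in M: su=0\}$.

\section{Preliminaries and known results}

In this section and the next, $R$ is a henselian valuation ring with maximal ideal $\m\neq0$ and valuation $v$. We assume that the value group is divisible, and that $R$ contains a field $k$ of characteristic $0$ which maps onto $R/\m$.

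A \emph{module} means a finitely presented torsion $R$-module, and \emph{submodules} are always finitely generated. We use the following standard facts (see \cite{FS}). Every module is a finite direct sum of modules $R/a_iR$ with $0\ne a_i\in\m$. Submodules and quotients of a module $M$ are modules, and so are $M[s]$ and $\End_R(M)$. The length $\lambda(M)=\sum v(a_i)$ is additive on exact sequences. If $M$ is presented by a matrix on $d$ generators, then $\lambda(M)$ is the least value of a $d\times d$ minor of that matrix.

Since $R$ is henselian, a commutative $R$-algebra $C$ that is finitely generated over $R$ as a module is a finite product of henselian local rings. Its Jacobson radical is nilpotent modulo $\m C$.

\begin{dfn}
Let $M$ be a module with an automorphism $\varphi$, and let $\chi_M\in k[T]$ be the characteristic polynomial of $\varphi$ on $M/\m M$. We write $\rho(M)$ for the number of irreducible factors of $\chi_M$, counted with multiplicity. This is the composition length of the $k[\varphi]$-module $M/\m M$. We call $M$ regular if $\chi_M(1)\ne0$.
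\end{dfn}

The number of fixed points will bound $\rho$, although it does not bound the number of generators. The next two lemmas allow us to treat $\rho$ as a dimension.

\begin{lem}\label{mono}
Let $X$ be a $\varphi$-invariant submodule of $M$. Then $\chi_X$ and $\chi_{M/X}$ divide $\chi_M$. In particular, $\varphi$ induces automorphisms of $X$ and $M/X$, both $\rho(X)$ and $\rho(M/X)$ are at most $\rho(M)$, and $X$ and $M/X$ are regular if $M$ is.
\end{lem}

\begin{proof}
The claim about $M/X$ is clear. Write $M=F/F'$, where $F$ and $F'$ are free of the same finite rank, and lift $\varphi$ to an endomorphism of $F$. The preimage $F_X$ of $X$ is also free of this rank. Hence the lift has the same characteristic polynomial on $F'$ as on $F_X$. Put $S(X)=(F'\cap\m F_X)/\m F'$. The exact sequence
\[
0\longrightarrow S(X)\longrightarrow F'/\m F'\longrightarrow F_X/\m F_X\longrightarrow X/\m X\longrightarrow0
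\]
shows that the characteristic polynomial on $S(X)$ is $\chi_X$. Since $S(X)\subseteq S(M)$, it divides $\chi_M$. The remaining claims follow, with the help of Nakayama's lemma.
\end{proof}

\begin{lem}\label{chain}
Let $\mathcal X$ be a set of endomorphisms of $M$. Let $0=X_0\subseteq X_1\subseteq\cdots$ be $\varphi$-invariant submodules such that $X_{j+1}=X_j+\mathcal XX_j$ for $j\ge1$. If $X_d\ne X_{d-1}$, then $\rho(X_d)\ge d$.
\end{lem}

\begin{proof}
We have $X_{j+1}\ne X_j$ for all $j<d$. For these $j$, choose $s_j\in R$ of least value such that
\[
X_{j+1}=X_j+X_{j+1}[s_j].
\]
A least value exists. Indeed, if $X_{j+1}\cong\bigoplus R/a_iR$, then by Nakayama's lemma this equality depends only on the set $\{i:v(a_i)\le v(s_j)\}$. Clearly $0\neq s_j\in\m$. Applying $\mathcal X$ gives $X_{j+2}=X_{j+1}+X_{j+2}[s_j]$, so $v(s_{j+1})\le v(s_j)$ for $j+1<d$.

Keep the notation of the previous proof. For $0\ne s\in\m$, let $W(X,s)$ be the image of $F'\cap sF_X$ in $F'/\m F'$. It is an invariant subspace of $S(X)$, and
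\[
W(X_j,s_j)\subseteq W(X_{j+1},s_j)\subseteq W(X_{j+1},s_{j+1}).
\]
The composition length of $S(X_d)$ is $\rho(X_d)$. So it is enough to show that the first inclusion is strict for every $j<d$.

Suppose that it is an equality, and put $s=s_j$. Let $u\in F_{X_{j+1}}$ satisfy $su\in F'$. Then there is $u'\in F_{X_j}$ with $s(u-u')\in cF'$ for some $c\in\m$, and we may take $v(c)\le v(s)$. Thus $(s/c)(u-u')\in F'$. Applying this to lifts of finitely many generators of $X_{j+1}[s]$, we get $X_{j+1}[s]\subseteq X_j+X_{j+1}[s']$ for some $s'$ with $v(s')<v(s)$. This contradicts the choice of $s_j$.
\end{proof}

We need two classical theorems on Lie algebras. The first is due to Borel and Mostow \cite{BM}, applied to the semisimple part of $\varphi$; see also \cite{Wi}. For the second see Jacobson \cite{Jac}.

\begin{thm}\label{classical}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field of characteristic $0$, with an automorphism $\varphi$ that has no non-zero fixed points. Then $\mathfrak g$ is soluble. If $\varphi$ has prime order, then $\mathfrak g$ is nilpotent.
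\end{thm}

The next result combines \cite[Theorems 3.10, 4.5 and 5.2]{DDMS} with the construction of the Lie algebra of a uniform group in \cite[Chapter 4]{DDMS}.

\begin{thm}\label{uniform}
Every closed subgroup of $1+p^2M_r(\Z_p)$ has an open characteristic uniform subgroup $P$ of $(p,r)$-bounded index and dimension at most $r^2$. The set $\log P$ is a $\Z_p$-Lie subalgebra of $M_r(\Z_p)$. For $b\ge0$, the subgroup $P^{p^b}=\exp(p^b\log P)$ has index at most $p^{br^2}$ in $P$.
\end{thm}

\section{Tools for dividing operators}

From now on $m\ge1$ is a fixed integer. An automorphism of a module acts on its endomorphisms by conjugation.

\begin{dfn}
A triple $(L,I,M)$ satisfies Hypothesis A if
\begin{enumerate}
\item $M$ is a regular module with automorphism $\varphi$;
\item $L$ is a regular $\varphi$-invariant submodule and a Lie subalgebra of $\End_R(M)$;
\item $I$ is a $\varphi$-invariant submodule and an ideal of $L$;
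\item $\rho(M)\le m$ and $\rho(I)\le m$.
\end{enumerate}
\end{dfn}

Let $(L,I,M)$ be such a triple. For $0\ne t\in R$ and $K\ge0$, put
\[
M_K(t)=\sum_{j=0}^Kt^{K-j}I^jM.
\]
This submodule is invariant under $L$ and $\varphi$. It depends only on $v(t)$ and $K$, and it can only decrease when $v(t)$ increases. Moreover $M_{K+1}(t)=tM_K(t)+IM_K(t)$.

\begin{dfn}
The pair $(t,K)$ is stable if $K\ge2m$ and
\[
M_K(t)=t^{K-m+1}M_{m-1}(t).
\]
For an integer $g\ge1$, a stable pair is $g$-stable if the module $N=M_K(t)$ is non-zero and $\rho(t^gN)=\rho(N)$.
\end{dfn}

If $(t,K)$ is stable, then $M_K(t)=tM_{K-1}(t)$, and hence $M_{K+1}(t)=tM_K(t)$. It follows that $IN\subseteq tN$. It also follows that $(t,K+i)$ is stable and $M_{K+i}(t)=t^iN$ for all $i\geq0$.

Suppose that $(t,K)$ is $g$-stable, and write $N\cong\bigoplus R/a_iR$ with $a_i\in\m$. Multiplication by $t^g$ maps $N/\m N$ onto $t^gN/\m t^gN$. The two composition lengths agree, so this map is bijective. Hence $v(a_i)>gv(t)$ for all $i$. Choose $a\in R$ with $v(a)=\min_iv(a_i)-v(t)$. Then
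\begin{equation}\label{gap}
v(a)>(g-1)v(t)\qquad\text{and}\qquad N[t]\subseteq aN.
\end{equation}
We put
\[
\overline N=N/aN,\qquad V=N/\m N,\qquad E=\End_R(\overline N).
\]
Note that $\overline N$ is free over $R/aR$.

Each $l\in L$ induces an operator $\bar l\in E$. For $x\in I$, we define the \emph{divided operator} $\hat x\in E$ by
\[
\hat x(u+aN)=w+aN,\qquad\text{where }u,w\in N\text{ and }xu=tw.
\]
It is well defined by \eqref{gap}. The map $x\mapsto\hat x$ is $R$-linear and commutes with $\varphi$. We have $\bar x=t\hat x$ and $\widehat{[l,x]}=[\bar l,\hat x]$. By induction on $j$,
\begin{equation}\label{words}
\hat x_1\cdots\hat x_j\,(t^{K-i}u+aN)=t^{K-i-j}x_1\cdots x_ju+aN
\end{equation}
whenever $u\in M_i(t)$ and $i+j\le K$.

Let $\Lambda$ be the Lie subalgebra of $E$ generated by $\hat I$, and let $\mathfrak L=\overline L+\Lambda$. Then $\mathfrak L$ is a Lie algebra and $\Lambda$ is an ideal in it. Let $\mathfrak g$ be the image of $\mathfrak L$ in $\End_k(V)$. We use this notation whenever a $g$-stable pair is given. The first point is that division does not create fixed points.

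\begin{lem}\label{closure}
Let $(t,K)$ be $g$-stable. Then $\Lambda$ and $\mathfrak L$ are regular submodules of $E$, and $\rho(\Lambda)\le m$. The automorphism $\varphi$ has no non-zero fixed points on $\mathfrak g$ or on $V$, and $\mathfrak g$ is soluble.
\end{lem}

\begin{proof}
Put $\Lambda_j=\sum_{i=1}^j\gamma_i(\hat I)$ and $U=\sum_{i=1}^{m+1}t^{m+1-i}\gamma_i(I)\subseteq I$. An element of $U$ has the form
\[
z=\sum_wc_w\,t^{m+1-|w|}\,w(x_1,x_2,\dots),
\]
where $c_w\in R$, $x_i\in I$, and the $w$ are Lie monomials of length $|w|\le m+1$. Define
\[
\theta(z)=\sum_wc_w\,w(\hat x_1,\hat x_2,\dots).
\]
Since $K\ge2m$, formula \eqref{words} shows that
\[
\theta(z)(t^{K-m+1}u+aN)=t^{K-2m}zu+aN\qquad\text{for all }u\in M_{m-1}(t).
\]
By stability, every element of $N$ has the form $t^{K-m+1}u$. So $\theta(z)$ depends only on $z$. Thus $\theta$ is a homomorphism from $U$ onto $\Lambda_{m+1}$, and it commutes with $\varphi$.

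By Lemma \ref{mono}, $\Lambda_{m+1}$ is regular and $\rho(\Lambda_{m+1})\le m$. Lemma \ref{chain}, applied in $E$ with $\mathcal X=\ad\hat I$, gives $\Lambda_{m+1}=\Lambda_m$. Hence $\Lambda=\Lambda_{m+1}$. The module $\mathfrak L$ is a quotient of $L\oplus\Lambda$, so it is regular. Finally, $\mathfrak g$ is a quotient of $\mathfrak L/\m\mathfrak L$, the module $N$ is regular, and Theorem \ref{classical} applies.
\end{proof}

The second point is that the division can be continued as long as the divided operators act nilpotently on $V$.

\begin{lem}\label{continuity}
Let $(L,I,M)$ satisfy Hypothesis A, and let $g\ge1$. Suppose that $\hat I$ acts nilpotently on $V$ for every $g$-stable pair. Then $I^{(g+2)m}M=0$.
\end{lem}

\begin{proof}
Suppose not. Then $M_K(t)\supseteq I^KM\ne0$ for all $t$ and all $K\le(g+2)m$. Call $(t,K)$ \emph{admissible} if it is stable and
\begin{equation}\label{budget}
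K+g\,\rho(M_K(t))\le(g+2)m.
\end{equation}
The pair $(1,2m)$ is admissible, because $M_j(1)=M$ for all $j$.

We claim that $v(t)$ attains a maximum on the admissible pairs. Fix $K$ with $2m\le K\le(g+2)m$, and write $\varepsilon=v(t)$. The pair $(t,K)$ is stable exactly when
\[
\lambda\bigl(M/M_K(t)\bigr)=\lambda\bigl(M/t^{K-m+1}M_{m-1}(t)\bigr).
\]
Each of these quotients is presented by a fixed matrix whose columns have been multiplied by fixed powers of $t$. So each side is the minimum of finitely many affine functions of $\varepsilon$ with integer slopes. As the value group is divisible, the $\varepsilon\geq0$ for which equality holds form a finite union of closed intervals, some of which may be points. This set is bounded, since a stable pair with $tM=0$ would have $M_K(t)=0$. So the set is empty or has a largest element. By Lemma \ref{mono}, inequality \eqref{budget} remains true when $\varepsilon$ increases. There are only finitely many $K$ to consider, and the claim follows.

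Choose an admissible pair with $v(t)$ maximal and, subject to this, with $K$ maximal. If $\rho(t^gN)<\rho(N)$, then $(t,K+g)$ would be admissible. Hence $(t,K)$ is $g$-stable, and $\hat I$ acts nilpotently on $V$. The subspaces $\hat I^jV$ are $\varphi$-invariant and decrease strictly until they reach zero. Since $\rho(N)\le m$, we get $\hat I^mV=0$.

Now \eqref{words} with $i=0$ gives $t^{K-j}I^jM\subseteq\m N$ for $m\le j\le K$. These submodules are finitely generated and the value group is divisible, so they all lie in $c^KN$ for some $0\neq c\in\m$. Put $t'=ct$. For $m\le j\le K$ we have
\[
t'^{\,K-j}I^jM\subseteq c^KN=\sum_{i=0}^{m-1}c^Kt^{K-i}I^iM\subseteq\sum_{i=0}^{m-1}t'^{\,K-i}I^iM.
\]
Thus $(t',K)$ is stable, and therefore admissible. But $v(t')>v(t)$, a contradiction.
\end{proof}

\begin{thm}\label{linear}
Let $(L,I,M)$ satisfy Hypothesis A. Then $I^{3m}M=0$ in each of the following cases:
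\begin{enumerate}
\item[(i)] $\varphi^p=1$ for some prime $p$;
\item[(ii)] $[L,I]=I$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma \ref{continuity} with $g=1$. Let a $1$-stable pair be given.

In case (i), Lemma \ref{closure} shows that $\varphi$ is a fixed-point-free automorphism of prime order of the Lie algebra $\mathfrak g\ltimes V$. This algebra is nilpotent by Theorem \ref{classical}, so $\mathfrak g$ acts nilpotently on $V$.

In case (ii) we have $\hat I=[\overline L,\hat I]$, so the image of $\hat I$ lies in $[\mathfrak g,\mathfrak g]$. As $\mathfrak g$ is soluble, Lie's theorem shows that $[\mathfrak g,\mathfrak g]$ acts nilpotently on $V$.
\end{proof}

The ideal $[L,L]$ is harder to handle, because a divided commutator need not be a sum of commutators. We deal with it by applying Theorem \ref{linear}(ii) on $\overline N$.

\begin{thm}\label{derived}
Let $(L,I,M)$ satisfy Hypothesis A with $I=[L,L]$. Then $I^{3m(m+1)}M=0$.
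\end{thm}

\begin{proof}
We apply Lemma \ref{continuity} with $g=3m+1$. Let $(t,K)$ be $g$-stable, so that $v(a)>3m\,v(t)$ by \eqref{gap}. The soluble algebra $\mathfrak g$ is triangularizable over the algebraic closure of $k$. So it suffices to show that each operator $y=\hat x$, with $x\in I$, is nilpotent on $V$.

\vspace{4pt}
\noindent{\bf Step 1: a nilpotent ideal.}
The algebra $R[\ad y]\subseteq\End_R(E)$ is a product of local rings. Let $e$ be the sum of the identity elements of those factors in which $\ad y$ is a unit. Then $e$ is a multiple of $\ad y$ in $R[\ad y]$, and some power of $(1-e)\ad y$ lies in $\m R[\ad y]$. In particular
\[
e(\mathfrak L)=[y,e(\mathfrak L)]\subseteq\Lambda.
\]

Let $Y$ be the smallest ideal of $\mathfrak L$ that contains $e(\mathfrak L)$ and is mapped into itself by $\varphi$. It is finitely generated: apply Lemma \ref{chain} to $E$ with the identity automorphism, taking $X_1=e(\mathfrak L)$ and letting $\mathcal X$ consist of $\ad\mathfrak L$ and $\varphi$. Since $Y\subseteq\Lambda$, we have $\rho(Y)\le m$. The ideal $[\mathfrak L,Y]$ is $\varphi$-invariant and contains $e(\mathfrak L)$, so it equals $Y$.

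By Lemmas \ref{mono} and \ref{closure}, the triple $(\mathfrak L,Y,\overline N)$ satisfies Hypothesis A. Theorem \ref{linear}(ii) gives $Y^{3m}\overline N=0$. Let $\mathcal A$ be the unital associative subalgebra of $E$ generated by $\mathfrak L$. Then $\mathcal AY=Y\mathcal A$ is an ideal of $\mathcal A$, and
\begin{equation}\label{nil}
(\mathcal AY)^{3m}=0.
\end{equation}

\vspace{4pt}
\noindent{\bf Step 2: the semisimple part of $y$.}
Let $f\in k[T]$ be the product of the distinct monic irreducible factors of the characteristic polynomial of $y$ on $V$. By the Cayley--Hamilton theorem, $f(y)$ lies in the radical of $R[y]$. Since $f$ is separable, $f'(y)$ is a unit. Hensel's lemma gives $\sigma\in R[y]$ such that $f(\sigma)=0$ and $y-\sigma$ lies in the radical. We claim that
\begin{equation}\label{commute}
[\sigma,(1-e)(E)]=0.
\end{equation}

Left and right multiplication by $\sigma$ commute and are both annihilated by $f$. So $\ad\sigma$ is annihilated by a separable polynomial over $k$. Hence $[\sigma,E]$ is a direct summand of $E$ on which $\ad\sigma$ is invertible. The operator $\ad(y-\sigma)$ commutes with $\ad\sigma$ and is nilpotent modulo $\m$. By Nakayama's lemma, $\ad y$ maps $[\sigma,E]$ onto itself. Therefore it also maps
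\[
E_0=(1-e)([\sigma,E])=[\sigma,(1-e)(E)]
\]
onto itself. But some power of $\ad y$ maps $E_0$ into $\m E_0$. So $E_0=0$, which is \eqref{commute}.

\vspace{4pt}
\noindent{\bf Step 3: traces.}
Write $x=\sum_i[l_i,l_i']$ with $l_i,l_i'\in L$. For $j\ge0$, put
\[
z_j=\sum_i[\sigma^j,\bar l_i]\,\bar l_i'.
\]
By \eqref{commute}, $[\sigma^j,\bar l_i]=[\sigma^j,e(\bar l_i)]\in\mathcal AY$. Hence $z_j^{3m}=0$ by \eqref{nil}.

Lift $z_j$ to a matrix over $R$. The $3m$-th power of this matrix is divisible by $a$. So, for an extension of $v$ to a splitting field, each of its eigenvalues has value at least $v(a)/3m$. It follows that $\tr z_j\in bR/aR$, where $v(b)=v(a)/3m>v(t)$. On the other hand,
\[
\tr z_j=\sum_i\tr\bigl(\sigma^j[\bar l_i,\bar l_i']\bigr)=\tr(\sigma^j\bar x)=t\,\tr(\sigma^jy).
\]
Therefore $\tr(\sigma^jy)\in\m/aR$.

On $V$, the operators $\sigma$ and $y$ commute and differ by a nilpotent operator. So $y^{j+1}$ has trace zero on $V$ for every $j\ge0$. Since $k$ has characteristic $0$, the operator $y$ is nilpotent on $V$.
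\end{proof}

\section{Proof of the Main Theorem}

We first transfer the results of Section 3 to finite Lie rings.

\begin{thm}\label{finite}
For all $p,m,r$ there is an integer $b\geq 2$ with the following property. Let $A$ be a finite abelian $p$-group of rank at most $r$, let $\varphi\in\Aut(A)$ have $p$-power order, and let $\mathcal L$ be a $\varphi$-invariant Lie subring of $\End(A)$. Suppose that $\varphi$ has at most $p^m$ fixed points on each of $A$ and $\mathcal L$. Then
\[
p^b\,[\mathcal L,\mathcal L]^{3m(m+1)}A=0.
\]
If $\varphi^p=1$, then also $p^b\mathcal L^{3m}A=0$.
\end{thm}

\begin{proof}
Suppose that one of the two assertions fails for every $b$, and choose a counterexample $(A_b,\mathcal L_b,\varphi_b)$ for each $b$. Let $(A^*,\mathcal L^*,\varphi)$ be their ultraproduct over a non-principal ultrafilter. Let $\Z_p^*$ and $\Z^*$ be the corresponding ultrapowers of $\Z_p$ and $\Z$.

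The ring $\Z_p^*$ is a henselian valuation ring, and hence so is its localization $R=\Z_p^*[1/p]$. The maximal ideal of $R$ is $\m=\bigcap_{j\in\mathbb N}p^j\Z_p^*$. We have $\Z_p^*/\m=\Z_p$, so the subfield $k=\Q_p$ maps onto $R/\m$. The value group $\Z^*/\Z$ is non-zero and divisible. Thus $R$ is as in Section 2.

Put $M=A^*[1/p]$ and $L=\mathcal L^*[1/p]$. Then $M$ is a direct sum of at most $r$ modules $R/aR$ with $a\neq0$. Also $L$ is a $\varphi$-invariant Lie subalgebra of $\End_R(M)$, spanned by $r^2$ elements.

Let $D$ be the quotient of $A^*/\m A^*$ by its torsion subgroup. It is a free $\Z_p$-module of finite rank, and $M/\m M=D\otimes\Q_p$. The kernel and cokernel of $\varphi_b-1$ on $A_b$ have the same order, so
\[
|D:(\varphi-1)D|\le p^m.
\]
Moreover $\varphi-1$ is nilpotent on $D/pD$, because $\varphi_b$ is unipotent on $A_b/pA_b$ and these spaces have bounded dimension. Consider the characteristic polynomial of $\varphi-1$ on $D$. Its constant term is non-zero and has $p$-adic value at most $m$. Each of its monic irreducible factors lies in $\Z_p[T]$ and has constant term divisible by $p$. So there are at most $m$ factors. Hence $M$ is regular and $\rho(M)\le m$. The same argument shows that $L$ is regular and $\rho(L)\le m$.

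By Lemma \ref{mono}, both $(L,[L,L],M)$ and $(L,L,M)$ satisfy Hypothesis A. Theorem \ref{derived} gives $[L,L]^{3m(m+1)}M=0$. So the finitely generated $\Z_p^*$-module $[\mathcal L^*,\mathcal L^*]^{3m(m+1)}A^*$ is annihilated by $p^j$ for some $j\in\mathbb N$. By \L o\'s's theorem, $p^j[\mathcal L_b,\mathcal L_b]^{3m(m+1)}A_b=0$ for infinitely many $b$. If $\varphi_b^p=1$ for all $b$, then Theorem \ref{linear}(i) gives in the same way a $j$ such that $p^j\mathcal L_b^{3m}A_b=0$ for infinitely many $b$. In either case we have a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $A$ be maximal among the $\varphi$-invariant abelian normal subgroups of $G$. Then $C_G(A)=A$. Indeed, otherwise $C_G(A)/A$ would contain a subgroup of order $p$ centralized by the $p$-group $G\rtimes\langle\varphi\rangle$, and its preimage would contradict the maximality of $A$.

So we may regard $B=G/A$ as a subgroup of $\Aut(A)$ normalized by $\varphi$. The number of fixed points does not increase on passing to a quotient (see \cite[Chapter 2]{KhBook}), so $|C_B(\varphi)|\le p^m$.

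Let $r$ be the rank of $A$. It is at most the rank of $G$. Also $r\le mp^n$, since $\varphi$ has at most $m$ Jordan blocks on $\Omega_1(A)$, each of size at most $p^n$. So both claims about the index will follow if we bound it in terms of $p$, $m$ and $r$.

\vspace{4pt}
\noindent{\bf Step 1: a Lie ring.}
Write $A=\Z_p^r/F$, and let $\mathcal O$ be the ring of matrices in $M_r(\Z_p)$ that map $F$ into itself. The natural map $\mathcal O\to\End(A)$ is surjective. It is also surjective on units, since $\mathcal O$ is semilocal. Let $\widetilde B$ be the group of those elements of $1+p^2\mathcal O$ that map into $B$. Its image is $B\cap(1+p^2\End(A))$, which has index at most $p^{2r^2}$ in $B$.

Let $P$ be the subgroup of $\widetilde B$ given by Theorem \ref{uniform}. Its image $B_0$ has $(p,r)$-bounded index in $B$. A lift of $\varphi$ to a unit of $\mathcal O$ normalizes $\widetilde B$, and hence $P$. Therefore the image $\mathcal L$ of $\log P\subseteq p^2\mathcal O$ is a $\varphi$-invariant Lie subring of $\End(A)$.

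The series $\log(1+p^2T)$ and $\exp(p^2T)-1$ have coefficients in $p^2\Z_p$ that tend to zero. If $x,x'\in\End(A)$ and $p^2x=p^2x'$, then $p^2x^j=p^2x'^j$ for all $j$. So $\log$ and $\exp$ induce mutually inverse bijections between $1+p^2\End(A)$ and $p^2\End(A)$. These bijections commute with $\varphi$ and match $B_0$ with $\mathcal L$. Hence $\varphi$ has at most $p^m$ fixed points on $\mathcal L$, and Theorem \ref{finite} applies.

\vspace{4pt}
\noindent{\bf Step 2: the subgroup $H$.}
Take $b$ from Theorem \ref{finite}. Let $B_1$ be the image of $P^{p^b}$ in $B$, and let $H$ be the preimage of $B_1$ in $G$. Then $|G:H|$ is $(p,m,r)$-bounded. Let $\mathcal S$ be the unital subring of $\End(A)$ generated by $\mathcal L$. Since $b\ge2$, the exponential series gives
\[
B_1\subseteq1+p^b\mathcal{SL}.
\]

We use the following observation. Suppose that $H_0\le G$ acts on $A$ by elements of $1+\mathcal N$, where $\mathcal N$ is an ideal of $\mathcal S$ with $\mathcal N^c=0$. Then $\gamma_c(1+\mathcal N)=1$, and $H_0$ stabilizes a series of length $c$ in $A$. Hence
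\begin{equation}\label{class}
\gamma_c(H_0)\le A\qquad\text{and}\qquad\gamma_{2c}(H_0)=1.
\end{equation}

If $n=1$, then $(p^b\mathcal{SL})^{3m}=0$ by Theorem \ref{finite}. So $\gamma_{6m}(H)=1$ by \eqref{class}. This proves (ii).

For (i), put $c=3m(m+1)$ and $\mathcal K=\mathcal S[\mathcal L,\mathcal L]=[\mathcal L,\mathcal L]\mathcal S$. Then $\mathcal S/\mathcal K$ is commutative, and $(p^b\mathcal K)^c=0$ by Theorem \ref{finite}. For $g,h\in B_1$ we have
\[
g^{-1}h^{-1}gh-1=g^{-1}h^{-1}(gh-hg)\in p^b\mathcal K.
\]
So \eqref{class} holds for $H_0=H'$. Thus $H'$ has class less than $6m(m+1)$, and $\gamma_c(H')$ is abelian. Since $c\le6m^2$, the derived length of $H$ is at most
\[
\lceil\log_2c\rceil+2\le2\log_2m+6.
\]

Finally, $A$ is generated by $r$ elements and $B_0$ by $r^2$ elements. So the number of generators of $G$ is $(p,m,r)$-bounded. We may therefore replace $H$ by the intersection of all subgroups of index $|G:H|$ in $G$. This subgroup is characteristic and still has $(p,m,r)$-bounded index.
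\end{proof}

It remains to show that the orders of growth cannot be improved. The examples come from the familiar truncations of the positive Witt algebra.

\begin{thm}\label{sharp}
Let $c\ge2$ and $p^n>c$, and let $\mu$ be the sum of the $p$-parts of $1,2,\dots,c$. For every $f$ there is a finite $p$-group $G$, with an automorphism of order $p^n$ having at most $p^\mu$ fixed points, in which every subgroup of index at most $p^f$ has class at least $c-1$ and derived length at least $\lfloor\log_2(c+1)\rfloor$.
\end{thm}

\begin{proof}
Let $\zeta$ be a primitive $p^n$-th root of unity. Let $W$ be the Lie algebra over $\Z_p[\zeta]$ with basis $e_1,\dots,e_c$ and products $[e_i,e_j]=(j-i)e_{i+j}$, where $e_l=0$ for $l>c$. For $j\ge2$, the $j$-th term of the lower central series of $W\otimes\Q_p$ is spanned by the $e_i$ with $i\ge j+1$. The $d$-th derived algebra is spanned by the $e_i$ with $i\ge2^{d+1}-1$. So $W$ has class $c-1$ and derived length $\lfloor\log_2(c+1)\rfloor$.

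The map $\varphi:e_i\mapsto\zeta^ie_i$ is an automorphism of order $p^n$. If $q$ is the $p$-part of $i$, then $\Z_p[\zeta]/(\zeta^i-1)$ has order $p^q$. Hence $|W:(\varphi-1)W|=p^\mu$.

The Baker--Campbell--Hausdorff formula turns $p^2W$ into a uniform group $U$ \cite[Theorem 9.8]{DDMS}. The cosets of $U^{p^j}$ in $U$ are its additive cosets \cite[Corollary 4.15]{DDMS}. So $\varphi$ has at most $p^\mu$ fixed points on $G=U/U^{p^j}$.

The leading term of a group commutator in high $p$-powers of elements is the corresponding Lie product. So the class and derived length of $U^{p^f}$ are at least those of $W$. For large $j$ the same is true of its image $G^{p^f}$, and $\varphi$ has order $p^n$ on $G$. Every subgroup of index at most $p^f$ in $G$ contains $G^{p^f}$, and the theorem follows.
\end{proof}

For $m\ge2$, take $p>m$, $n=1$ and $c=m$. Then $\mu=m$, and we obtain the lower bounds $m-1$ and $\lfloor\log_2(m+1)\rfloor$ stated in the introduction. In general $\mu\le c(1+\log_pc)$. So even for a fixed prime $p$, the optimal bound for the derived length in the Main Theorem lies between $(1-o(1))\log_2m$ and $2\log_2m+6$.

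\end{document}
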